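\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfY}{\mathsf{Y}}
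\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The symmetry gap theorem for higher order ODEs]{A short proof of the symmetry gap theorem for higher order ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C14, 34A26; Secondary: 17B66}
\keywords{Submaximal symmetry, contact symmetry of ODEs, weighted dilations}

\begin{abstract}
Kessy and The found the submaximal contact symmetry dimension for scalar ODEs of order $\ge 4$ and vector ODEs of order $\ge 3$, using canonical Cartan connections and the classification of their harmonic curvature. We give a short proof of their theorem that uses neither. A rescaling argument leaves a single graded Lie algebra to examine, and the two exceptional orders, five and seven, come from the list of rank two root systems.
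\end{abstract}

\maketitle

\section{Introduction}

Let $\bu$ be an $\R^m$-valued function of $t$, and write $\bu_k=(u^1_k,\dots,u^m_k)$ for its $k$-th derivative. We study smooth ordinary differential equations (ODEs)
\begin{equation}\label{E:ODE}
\bu_{n+1}=\bff(t,\bu_0,\dots,\bu_n)
\end{equation}
up to local contact transformations. Throughout, $(n,m)$ lies in the \emph{higher order} range: either $m=1$ and $n\ge3$, or $m,n\ge2$. In this range the largest possible dimension of the contact symmetry algebra is
\[
\fM=m^2+(n+1)m+3,
\]
and it is attained by the trivial ODE $\bu_{n+1}=0$. Call an ODE \emph{flat} if it is contact equivalent to the trivial one near each of its points. The \emph{symmetry gap problem} asks for the \emph{submaximal} dimension $\fS$, the largest symmetry dimension of an ODE that is not flat. Its solution is the main theorem of Kessy and The \cite[Thm.~1.1]{KT2022}:

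\begin{thm}\label{T:main}
Let $m=1$, $n\ge3$, or $m,n\ge2$. For the ODEs \eqref{E:ODE},
\[
\fS=\begin{cases}
\fM-1, & \text{if } m=1 \text{ and } n\in\{4,6\};\\
\fM-2, & \text{otherwise}.
\end{cases}
\]
\end{thm}

The scalar case goes back to Lie, who derived it from his classification of Lie algebras of contact vector fields in the plane; see \cite[pp.~205--206]{Olver}. The proof in \cite{KT2022} covers all $m$ by adapting the methods of Kruglikov and The \cite{KrT} for parabolic geometries. It rests on three substantial inputs. The first is the canonical Cartan connection of an ODE \cite{DKM,CDT}. The second is complete reducibility of the module in which its harmonic curvature takes values \cite{CDT}. The third is the computation of the part of the cohomology $H^2_+(\g_-,\g)$ that ODEs can realize, carried out separately for scalar equations, third order systems and higher order systems \cite{Doubrov,Medvedev,DM}. The sequel \cite{KT2023} works in the same framework. That framework also gives curvature-constrained refinements \cite[Thm.~1.2]{KT2022}, which we do not address.

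We prove Theorem \ref{T:main} without connections, curvature, cohomology or differential invariants. Let $\ff$ be the symmetry algebra of \eqref{E:ODE}, and $\g$ that of the trivial ODE. Rescaling about a point identifies the associated graded algebra of $\ff$ with a graded subalgebra $\fs\subset\g$. If $\fs$ contains the generator $\sfZ$ of the rescalings, then the ODE is trivial near that point. The only graded subalgebra of codimension at most one that omits $\sfZ$ is $[\g,\g]$. If $\fs=[\g,\g]$, then either the ODE is again trivial, or $m\le2$ and $\ff$ is semisimple of rank two and acts transitively on a $3$-manifold. Type $G_2$ has no such action. This leaves types $A_2$ and $C_2$, whose dimensions $8$ and $10$ give $n=4$ and $n=6$.

Several ingredients have earlier sources. The inclusion $\fs\subset\g$ is a basic feature of Tanaka theory \cite{Tanaka,Kr2011}, and its use in gap problems through filtered deformations is described by Kruglikov \cite{Kr2012}. The deformation in Proposition \ref{P:Z} is the Moser-type argument of Bursztyn, Lima and Meinrenken \cite{BLM} for Euler-like vector fields, in the weighted form of \cite[\S2.3]{Meinrenken}; here we apply it to contact vector fields. The homogeneous structures attached to rank two simple Lie algebras appear as examples in \cite[\S3.5]{CDT}, including a $G_2$ structure that does not come from an ODE. Our contribution is to show that these ideas yield the whole upper bound. The general results we quote are textbook material: the Lie--B\"acklund theorem and local Lie theory \cite{Olver}, the orbit and Chow--Rashevskii theorems \cite[Ch.~5]{AS}, and the basic theory of semisimple Lie algebras \cite{Humphreys}.

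The upper bound occupies \S\ref{S:reduction} and \S\ref{S:derived}. It is attained by the known models in Table \ref{tab:models}, which we verify in \S\ref{S:models}. Appendix \ref{S:app} contains a classical symmetry computation, included for completeness.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
$(n,m)$ & Non-flat ODE & Symmetry dimension\\ \hline\hline
all & $\bu_{n+1}=\bu_0$ & $\fM-2$\\
$(4,1)$ & $\fsl_3(\R)$-orbit of the $5$-jet of $u=t^2$ & $\fM-1=8$\\
$(6,1)$ & $\fsp_4(\R)$-orbit of the $7$-jet of $u=t^3$ & $\fM-1=10$\\ \hline
\end{tabular}
\medskip
\caption{Models for the lower bound on $\fS$}
\label{tab:models}
\end{table}

\section{Reduction to a single graded subalgebra}\label{S:reduction}

We first recall how symmetries are described in jet coordinates, and then study them under rescaling. The outcome is Corollary \ref{C:reduction}.

\subsection{ODEs and their symmetries}

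Let $J^k=J^k(\R,\R^m)$ have coordinates $(t,\bu_0,\dots,\bu_k)$, and let $\bff$ be defined on a connected open set $\cE\subset J^n$. Summation over vector components is implicit. The ODE is encoded by the line field $E$ spanned by the \emph{total derivative}
\[
D=\partial_t+\bu_1\partial_{\bu_0}+\dots+\bu_n\partial_{\bu_{n-1}}+\bff\,\partial_{\bu_n}.
\]
It lies in the Cartan distribution $C=\langle D,\partial_{\bu_n}\rangle$, which does not depend on $\bff$. Contact transformations and contact vector fields are those preserving $C$. The ODE is \emph{trivial near} $o\in\cE$ if a contact transformation defined near $o$ takes $E$ to the line field of $\bu_{n+1}=0$. A \emph{symmetry} is a contact vector field on $\cE$ preserving $E$. Equivalently, its prolongation to $J^{n+1}$ is tangent to the graph of $\bff$. We denote the Lie algebra of symmetries by $\ff$.

By the Lie--B\"acklund theorem, a contact vector field $\xi$ is locally prolonged from $J^1$ if $m=1$, and from $J^0$ if $m\ge2$. In terms of its \emph{generating function} $Q=(d\bu_0-\bu_1dt)(\xi)$, the prolongation formula reads
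\begin{equation}\label{E:prolong}
\xi=\tau D+\sum_{k=0}^n(D^kQ)\,\partial_{\bu_k}.
\end{equation}
For $m=1$, $Q$ is any function of $(t,u_0,u_1)$ and $\tau=-Q_{u_1}$. For $m\ge2$, it has the form $Q=\phi(t,\bu_0)-\tau(t,\bu_0)\bu_1$. Computing $[D,\xi]$ shows that $\xi$ is a symmetry if and only if
\begin{equation}\label{E:det}
D^{n+1}Q=\sum_{k=0}^n\frac{\partial\bff}{\partial\bu_k}\,D^kQ .
\end{equation}

\begin{lem}\label{L:unique}
A symmetry that vanishes to infinite order at one point of $\cE$ is zero.
\end{lem}

\begin{proof}
Let $N$ be the set of points where $Q$ vanishes to infinite order. Since $n\ge2$, $Q$ is constant along the flows of the fields $\partial_{u^a_n}$, so these flows preserve $N$. In coordinates that straighten $D$, equation \eqref{E:det} is a homogeneous linear ODE for $Q$, with the transverse coordinates as smooth parameters. If its initial data vanish to infinite order at some parameter value, then so does the solution, at all times. Thus the flow of $D$ also preserves $N$.

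The fields $D,\partial_{u_n^a}$ and their iterated brackets span every tangent space. By the Chow--Rashevskii theorem, any two points of $\cE$ are joined by a finite chain of integral curves of these fields. As $N\ne\emptyset$, we get $N=\cE$. Hence $Q=0$ and $\xi=0$.
\end{proof}

\subsection{The trivial ODE}

The following classical computation, given in Appendix \ref{S:app}, describes both the trivial ODE and the first model in Table \ref{tab:models}. We write point vector fields on $J^0$, with $\bu=\bu_0$.

\begin{prop}\label{P:linear}
Let $c\in\R$. On any connected open subset of $J^n$, the symmetries of $\bu_{n+1}=c\,\bu_0$ are the prolongations of the vector fields
\[
\tau(t)\,\partial_t+\left(\tfrac n2\tau'(t)\,\bu+A\bu+g(t)\right)\partial_{\bu},
\]
where $A\in\gl_m$, $g^{(n+1)}=cg$, $\tau'''=0$ and $c\tau'=0$.
\end{prop}

For $c=0$ we obtain the algebra $\g=(\fsl_2\times\gl_m)\ltimes V$ of dimension $\fM$. Here $\fsl_2$ is spanned by
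\[
\sfX=\partial_t,\qquad \sfH=2t\partial_t+n\bu\partial_\bu,\qquad \sfY=t^2\partial_t+nt\bu\partial_\bu,
\]
and the abelian ideal $V$ is spanned by $t^j\partial_{u^a}$ for $0\le j\le n$. It is the tensor product of the irreducible $\fsl_2$-module of dimension $n+1$ with $\R^m$, and $\sfH$ acts on $t^j\partial_{u^a}$ by $2j-n$. The derived algebra
\[
\g'=[\g,\g]=(\fsl_2\times\fsl_m)\ltimes V\qquad(\fsl_1=0)
\]
has codimension one in $\g$.

Give $t$ weight $1$ and $\bu_k$ weight $n+1-k$. The corresponding dilations
\[
\delta_\eps(t,\bu_0,\dots,\bu_n)=(\eps t,\eps^{n+1}\bu_0,\dots,\eps\bu_n)
\]
are contact transformations for $\eps>0$, and $s\mapsto\delta_{e^s}$ is the flow of
\[
\sfZ=t\partial_t+(n+1)\bu\partial_\bu\in\g.
\]
A vector field $\xi$ has \emph{degree} $k$ if $[\sfZ,\xi]=k\xi$. This defines a grading $\g=\g_{-n-1}\oplus\dots\oplus\g_1$. The fields $\sfX,\sfH,\sfY$ have degrees $-1,0,1$, the subalgebra $\gl_m$ has degree $0$, and $t^j\partial_{u^a}$ has degree $j-n-1$. Evaluation at the origin maps the negative part $\g_-$ isomorphically onto the tangent space of $J^n$.

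\subsection{Symmetries under rescaling}

Fix any point $o\in\cE$. Translate $t$, and subtract from $\bu$ the Taylor polynomial of degree $n+1$ of the solution through $o$. Then $o$ is the origin and $\bff(o)=0$. In particular, $E_o=\langle\partial_t\rangle$, and $C_o$ is spanned by the coordinate directions of weight one.

Choose a coordinate box $U\subset\cE$ centred at $o$. For $0\le\eps\le1$, let $D_\eps$ be the total derivative on $U$ of the ODE $\bu_{n+1}=\bff\circ\delta_\eps$. This is a smooth family joining the trivial ODE ($\eps=0$) to the given one ($\eps=1$), and
\begin{equation}\label{E:Deps}
D_\eps=\eps\,\delta_\eps^*D\qquad(\eps>0).
\end{equation}

Write the Taylor series of $\xi\in\ff$ at $o$ as $\sum_{k\ge-n-1}\xi_{[k]}$, where $\xi_{[k]}$ is a polynomial vector field of degree $k$. Set
\[
\ff^k=\{\xi\in\ff:\xi_{[j]}=0\text{ for all }j<k\}.
\]
The first non-zero $\xi_{[k]}$ is the \emph{leading part} of $\xi$. By Taylor's theorem, for $\xi\in\ff^k$ the family $\eps^{-k}\delta_\eps^*\xi$ extends smoothly to $\eps=0$, where it equals $\xi_{[k]}$.

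\begin{prop}\label{P:graded}
We have $[\ff^j,\ff^k]\subset\ff^{j+k}$, and:
\begin{enumerate}
\item[(i)] Taking leading parts identifies $\gr\ff=\bigoplus_k\ff^k/\ff^{k+1}$ with a graded subalgebra $\fs\subset\g$, and $\dim\ff=\dim\fs\le\fM$.
\item[(ii)] $\ff^0=\{\xi\in\ff:\xi(o)=0\}$ and $\ff^{-1}=\{\xi\in\ff:\xi(o)\in C_o\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Degrees add under brackets, so only (i) and (ii) need proof. Let $\xi\in\ff^k$. For $\eps>0$, the field $\eps^{-k}\delta_\eps^*\xi$ preserves $C$ and $\langle D_\eps\rangle$. By continuity the same holds at $\eps=0$, so $\xi_{[k]}\in\g_k$. Since $\g_k=0$ for $k\ge2$, the elements of $\ff^2$ vanish to infinite order at $o$. Thus $\ff^2=0$ by Lemma \ref{L:unique}, and (i) follows.

For (ii), note that $\xi_{[k]}(o)$ is the component of $\xi(o)$ along the coordinates of weight $-k$. It vanishes for $k\ge0$, while a leading part of negative degree lies in $\g_-$ and so is non-zero at $o$.
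\end{proof}

\subsection{A criterion for triviality}

\begin{prop}\label{P:Z}
If $\sfZ\in\fs$, then the ODE is trivial near $o$.
\end{prop}

\begin{proof}
Choose $\xi\in\ff^0$ with leading part $\sfZ$. The family $\xi_\eps=\delta_\eps^*\xi$ is smooth for $0\le\eps\le1$, with $\xi_0=\sfZ$. Therefore
\[
\eta_\eps=\eps^{-1}(\xi_\eps-\sfZ)
\]
is also smooth for $0\le\eps\le1$. It consists of contact vector fields vanishing at $o$. Hence its time-dependent flow $\varphi_\eps$, with $\varphi_0=\mathrm{id}$, exists near $o$ for $0\le\eps\le1$ and consists of contact transformations fixing $o$.

Differentiating \eqref{E:Deps} gives $\eps\,\partial_\eps D_\eps=D_\eps+[\sfZ,D_\eps]$. So for $\eps>0$,
\[
\frac{d}{d\eps}\varphi_\eps^*D_\eps
=\varphi_\eps^*\big([\eta_\eps,D_\eps]+\partial_\eps D_\eps\big)
=\eps^{-1}\varphi_\eps^*\big([\xi_\eps,D_\eps]+D_\eps\big).
\]
Since $\xi_\eps$ preserves $\langle D_\eps\rangle$, the right side is a multiple of $\varphi_\eps^*D_\eps$. The line field $\langle\varphi_\eps^*D_\eps\rangle$ is thus independent of $\eps>0$, and by continuity it equals $\langle D_0\rangle$. In particular, $\varphi_1$ takes the trivial ODE to the given one.
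\end{proof}

\begin{cor}\label{C:reduction}
If the ODE is not trivial near $o$ and $\dim\ff\ge\fM-1$, then $\fs=\g'$. In particular, an ODE with $\dim\ff=\fM$ is flat.
\end{cor}

\begin{proof}
By Proposition \ref{P:Z}, $\sfZ\notin\fs$, so $\g=\fs\oplus\R\sfZ$. Since $\fs$ is a graded subalgebra, $[\fs,\fs]$ and $[\sfZ,\fs]$ both lie in $\fs$. Hence $\g'\subset\fs$, and the dimensions agree.
\end{proof}

\section{The upper bound}\label{S:derived}

We now determine what can happen when $\fs=\g'$. In this case $\dim\ff/\ff^0=\dim\g_-=\dim\cE$, so $\ff$ is transitive at $o$.

\subsection{The stabilizer of a solution}

Symmetries project to the local space of solutions $\cE/E$. The isotropy algebra of the solution through $o$ is
\[
\fl=\{\xi\in\ff:\xi(o)\in E_o\},\qquad \ff^0\subset\fl\subset\ff^{-1}.
\]

\begin{lem}\label{L:split}
Suppose that $\fs=\g'$. There is an identification $\fl\cong\fsl_2\times\fsl_m$ for which $\ff=\fl\oplus\hV$ as an $\fl$-module, with $\hV\cong V$. Moreover,
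\begin{equation}\label{E:flag}
\ff^0=\langle\sfH,\sfY\rangle\oplus\fsl_m,\qquad
\ff^{-1}=\fl\oplus\{v\in\hV:[\sfH,v]=nv\}.
\end{equation}
\end{lem}

\begin{proof}
The elements of $\g_{-1}$ whose value at $o$ lies in $E_o$ are the multiples of $\sfX$. Hence $\gr\fl=\fsl_2\times\fsl_m$. Choose $\widehat\sfH\in\ff^0$ with leading part $\sfH$. Then $\ad\widehat\sfH$ acts by the scalar $2k$ on the degree $k$ part of $\gr\fl$, for $k=-1,0,1$. These scalars are distinct, so the eigenspaces form a grading $\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$ that splits the filtration. Taking leading parts on each $\fl_k$ gives a Lie algebra isomorphism $\fl\cong\fsl_2\times\fsl_m$. It sends $\widehat\sfH$ to $\sfH$, and $\ff^0=\fl_0\oplus\fl_1$ to $\langle\sfH,\sfY\rangle\oplus\fsl_m$.

The subalgebra $\fl_0$ contains a split Cartan subalgebra of $\fl$. It preserves the filtration of $\ff/\fl$, whose associated graded $\fl_0$-module is $V$. Thus $\ff/\fl$ and $V$ have the same weights and multiplicities, and so are isomorphic $\fl$-modules. Weyl's theorem on complete reducibility provides the complement $\hV$. Finally, $\ff^{-1}/\fl$ corresponds to $\langle t^n\partial_{\bu}\rangle$. It has dimension $m$ and $\sfH$ acts on it by $n$, so it is the whole $n$-eigenspace of $\sfH$ in $\ff/\fl$.
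\end{proof}

\begin{lem}\label{L:abelian}
If $\fs=\g'$ and $[\hV,\hV]=0$, then the ODE is trivial near $o$.
\end{lem}

\begin{proof}
Lemma \ref{L:split} gives a Lie algebra isomorphism $\ff\to\g'$. By \eqref{E:flag}, it takes $\ff^0\subset\fl\subset\ff^{-1}$ to the corresponding subspaces of $\g'$ for the trivial ODE at the origin. Both algebras are transitive and their isotropy subalgebras match, so both actions are locally the action on one and the same coset space. The isomorphism is therefore induced by a local diffeomorphism fixing the origin. Its differential there takes $E_o=\fl/\ff^0$ and $C_o=\ff^{-1}/\ff^0$ to their counterparts for the trivial ODE. By invariance and transitivity, it takes $E$ to $\langle D_0\rangle$ and $C$ to $C$ near $o$.
\end{proof}

\subsection{Rank two algebras}

We need a weak form of the classical fact that $G_2$ has no large subalgebras.

\begin{lem}\label{L:G2}
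Every proper subalgebra $\fk$ of the complex simple Lie algebra $G_2$ has codimension at least four.
\end{lem}

\begin{proof}
Grade $G_2$ by the eigenvalues of an element of a Cartan subalgebra on which the roots take distinct non-zero real values. The lowest degree components of the elements of $\fk$ span a graded subalgebra of the same dimension. So we may assume that $\fk$ is a sum of root spaces and a subspace of the Cartan subalgebra.

Call a root \emph{missing} if its root space is not in $\fk$. Some root is missing, because the root spaces generate $G_2$. If a missing root is a sum of two roots, then one of the two is missing. Every long root is a sum of two short roots, so some short root $\alpha$ is missing. Choose $\beta$ so that $\{\alpha,\beta\}$ is a base. Then
\[
\alpha=(\alpha+\beta)+(-\beta)=(2\alpha+\beta)+(-\alpha-\beta)=(3\alpha+\beta)+(-2\alpha-\beta)
\]
shows that at least three further roots are missing.
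\end{proof}

\begin{thm}\label{T:upper}
If \eqref{E:ODE} is not flat and $\dim\ff\ge\fM-1$, then $\dim\ff=\fM-1$, $m=1$ and $n\in\{4,6\}$.
\end{thm}

\begin{proof}
Choose a point $o$ near which the ODE is not trivial. Corollary \ref{C:reduction} gives $\fs=\g'$, so $\dim\ff=\fM-1$. By Lemmas \ref{L:split} and \ref{L:abelian}, $\ff=\fl\oplus\hV$ with $[\hV,\hV]\ne0$.

\emph{Step 1: $m\le2$.} For $m\ge2$, let $h\in\fsl_m$ act diagonally on $\R^m$ with eigenvalues $1,\dots,1,1-m$. Modulo $m$, the eigenvalues of $\ad h$ are $0$ on $\fl$ and $1$ on $\hV$, hence $2$ on $[\hV,\hV]\subset\fl\oplus\hV$. This is impossible for $m\ge3$.

\emph{Step 2: $\ff$ is semisimple.} A non-zero abelian ideal of $\ff$ meets the semisimple algebra $\fl$ trivially. So it is an $\fl$-submodule isomorphic to the irreducible module $V$. Since $\dim V\ge4$, while the irreducible summands of $\fl$ have dimension $3$, this ideal must be $\hV$. But $\hV$ is not abelian.

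\emph{Step 3: $\ff$ has rank at most two.} Let $T=\sfH$ if $m=1$, and $T=\sfH+\sqrt2\,h$ if $m=2$. Then $\ad T$ is diagonalizable. For $m=1$, its kernel has dimension one in $\fl$ and at most one in $\hV$. For $m=2$, its kernel has dimension two in $\fl$, and its eigenvalues $2j-n\pm\sqrt2$ on $\hV$ are non-zero. A Cartan subalgebra of $\ff\otimes\C$ containing $T$ therefore has dimension at most two.

\emph{Step 4: conclusion.} The complex semisimple Lie algebras of rank at most two are
\[
A_1,\quad A_1\times A_1,\quad A_2,\quad C_2,\quad G_2,\qquad\text{of dimensions}\quad 3,\ 6,\ 8,\ 10,\ 14.
\]
By the Lie--B\"acklund theorem, $\ff$ projects to a locally transitive action on $J^1(\R,\R)$ if $m=1$, and on $J^0(\R,\R^2)$ if $m=2$. Both spaces have dimension three. So $\ff$ has a subalgebra of codimension three, and Lemma \ref{L:G2} rules out $G_2$. On the other hand, $\dim\ff=n+4\ge7$ for $m=1$, and $\dim\ff=2n+8\ge12$ for $m=2$. Hence $m=1$ and $n+4\in\{8,10\}$.
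\end{proof}

\section{Submaximal symmetry dimensions}\label{S:models}

It remains to verify Table \ref{tab:models}.

\subsection{The linear model}\label{S:lin}

Take $c=1$ in Proposition \ref{P:linear}. Then $\tau$ is constant, so on every connected open set the symmetry algebra of $\bu_{n+1}=\bu_0$ has dimension
\[
1+m^2+(n+1)m=\fM-2.
\]
In particular this ODE is not flat, and $\fS\ge\fM-2$ for all $(n,m)$.

\subsection{Exceptional scalar cases and conclusion}

We use two classical simple Lie algebras $\fh$ of contact vector fields on $J^1(\R,\R)$; see \cite{Olver}.
\begin{itemize}
\item For $n=4$, let $\fh\cong\fsl_3(\R)$ be the algebra of projective vector fields on the plane. Its generating functions are spanned by the products of one of $1,\,t,\,u_0$ with one of $1,\,u_1,\,u_0-tu_1$.
\item For $n=6$, let $\fh\cong\fsp_4(\R)$ be the contact symmetry algebra of $u_3=0$. Its generating functions are the quadratic forms in $1,\,t,\,u_1,\,2u_0-tu_1$.
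\end{itemize}
In both cases $\dim\fh=n+4=\fM-1$.

\begin{prop}\label{P:exceptional}
For $m=1$ and $n\in\{4,6\}$, there is a non-flat ODE of order $n+1$ whose symmetry algebra contains $\fh$.
\end{prop}

\begin{proof}
Let $\gamma(t)=t^{n/2}$, let $z\in J^{n+1}$ be its jet at $t=0$, and let $v=\partial_t+\cdots$ be the velocity at $z$ of its lift to $J^{n+1}$. For $\xi\in\fh$ with generating function $Q$, set $q(t)=Q(t,\gamma(t),\gamma'(t))$. The prolongation formula gives
\[
\xi(z)=\tau(z)\,v+\sum_{k=0}^{n+1}q^{(k)}(0)\,\partial_{u_k}.
\]
Along $\gamma$, the factors listed above become $1,t,t^2$ and $1,2t,-t^2$ for $n=4$, and $1,t,3t^2,-t^3$ for $n=6$. So $q$ runs through exactly the polynomials of degree at most $n$. Moreover, $\fh$ contains the field with $Q=u_1-\gamma'(t)$, for which $q=0$ and $\tau=-1$.

The tangent space at $z$ of the $\fh$-orbit through $z$ is therefore $\langle v,\partial_{u_0},\dots,\partial_{u_n}\rangle$, which projects isomorphically onto the tangent space of $J^n$. A small piece of this orbit is thus the graph of an ODE \eqref{E:ODE}, and $\fh$ is tangent to it.

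If this ODE were flat, then $\fh$ would embed in $\g$ with codimension one. It would then meet $V$ in a non-zero abelian ideal, although it is simple.
\end{proof}

\begin{rem}
These orbits are open pieces of the classical fifth and seventh order equations in \cite[pp.~205--206]{Olver} and \cite[Table~9]{KT2022}. The first is the equation of conics; for the solutions of the second, see \cite{DS}. Their explicit formulas are not needed here.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $m=1$ and $n\in\{4,6\}$, then $\fS\le\fM-1$ by Theorem \ref{T:upper}, and $\fS\ge\fM-1$ by Proposition \ref{P:exceptional}. In all other cases, $\fS\le\fM-2$ by Theorem \ref{T:upper}, and $\fS\ge\fM-2$ by \S\ref{S:lin}.
\end{proof}

\appendix

\section{Symmetries of the linear models}\label{S:app}

\begin{proof}[Proof of Proposition \ref{P:linear}]
The listed vector fields are analytic, so it suffices to work on a coordinate box. Equation \eqref{E:det} reads $D^{n+1}Q=cQ$. We expand $D^{n+1}Q$ formally, substitute $\bu_{n+1}=c\bu_0$ and $\bu_{n+2}=c\bu_1$, and compare coefficients of the resulting polynomials in $\bu_2,\dots,\bu_n$. The terms affected by the substitution are at most linear in these variables, so they do not enter (a) or (b).

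(a) Let $m=1$, so that $n\ge3$. It takes at least $k-1$ differentiations of $Q(t,u_0,u_1)$ to produce a factor $u_k$. The monomial $u_3u_n$ uses up all $n+1$ of them, and its coefficient is a positive multiple of $Q_{u_1u_1}$. Hence $Q_{u_1u_1}=0$. For every $m$ we now have $Q=\phi(t,\bu_0)-\tau(t,\bu_0)\bu_1$, and by the Leibniz rule the equation becomes
\begin{equation}\label{E:Leibniz}
D^{n+1}\phi-\sum_{k=1}^{n+1}\binom{n+1}{k}(D^k\tau)\,\bu_{n+2-k}=c\phi .
\end{equation}

(b) It takes at least $k$ differentiations of $\phi$ or $\tau$ to produce a factor $u^a_k$. So the monomials $u^a_2u^b_n$ arise only from the summands $k=2$ and $k=n$. They give
\[
\binom{n+1}{2}(\tau_{\bu_0}\cdot\bu_2)\,\bu_n+(n+1)(\tau_{\bu_0}\cdot\bu_n)\,\bu_2=0
\]
if $n\ge3$, and $3(\tau_{\bu_0}\cdot\bu_2)\,\bu_2=0$ if $n=2$. Setting $\bu_n=\bu_2$, we find $\tau_{\bu_0}=0$ in both cases.

(c) The terms of \eqref{E:Leibniz} containing $\bu_n$ now give $(n+1)D(\phi_{\bu_0})=\binom{n+1}{2}\tau''I$. Thus the matrix $\phi_{\bu_0}-\frac n2\tau'I$ is annihilated by $D$. As it depends only on $(t,\bu_0)$, it is a constant $A$, and
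\[
\phi=\tfrac n2\tau'\bu_0+A\bu_0+g(t).
\]

(d) The coefficient of $\bu_{n-1}$ in \eqref{E:Leibniz} is then
\[
\left(\frac n2\binom{n+1}{2}-\binom{n+1}{3}\right)\tau'''=\frac{n+2}{6}\binom{n+1}{2}\tau''',
\]
so $\tau'''=0$. What is left of \eqref{E:Leibniz} is $g^{(n+1)}-cg=(n+1)c\,\tau'\bu_0$. This holds if and only if $g^{(n+1)}=cg$ and $c\tau'=0$.
\end{proof}

\end{document}
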